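\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Na}{N_\alpha}
\newcommand{\Nb}{N_\beta}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Motion of discrete rectangles in periodic media:\\ a proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Braides and Scilla proved that, in a square lattice with periodic inclusions of
strong bonds, the Almgren--Taylor--Wang scheme moves the sides of a rectangle
with a homogenized velocity. We give a short self-contained proof. The energy of
a time step is split into a sum over horizontal and vertical strips, and one
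elementary estimate in a strip yields both the shape of the minimizers and the
displacement of their sides. No comparison principle, connectedness argument or
classification of boundary profiles is needed. The proof covers all initial
rectangles, including those whose sides cross the inclusions, for which the
discrete motion need not consist of rectangles.
\end{abstract}

\section{Introduction}

This note concerns a homogenization theorem for a crystalline flow on the square
lattice. The flow is built with the implicit scheme of Almgren, Taylor and Wang
\cite{ATW}. Given a lattice spacing $\e$ and a time step $\tau$, one chooses
$$
E^{k+1}_\e\in\operatorname*{argmin}_F
\Bigl\{P_\e(F)+\frac1\tau D_\e(F,E^k_\e)\Bigr\},
$$
where $P_\e$ is a weighted count of the bonds leaving $F$ and $D_\e$ penalizes
the displacement of the boundary, and then lets $\e$ and $\tau$ tend to zero. A
general account of such motions is given in \cite{BSo}.

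Braides, Gelli and Novaga \cite{BGN} treated the case where all bonds have the
same weight $\alpha$. In the critical regime $\tau=\gamma\e$ a rectangle remains
a rectangle, and a side of length $L$ moves inward with speed
$\frac1\gamma\lfloor2\alpha\gamma/L\rfloor$, except where this expression jumps.
Braides and Scilla \cite{BS} inserted periodic square inclusions of side $\Nb$,
made of bonds of weight $\beta>\alpha$. The $\Gamma$-limit of $P_\e$ ignores the
inclusions, but the motion does not. The speed and the pinning threshold become
$$
\frac1\gamma f\Bigl(\frac\gamma L\Bigr)
\qquad\text{and}\qquad
\overline L=\frac{4\alpha\gamma}{\Nb+2},
$$
where $f$ is the mean velocity of a one-dimensional iteration. The precise
statements are \cite[Theorems 3.11 and 3.12]{BS}, which are
Theorems~\ref{main} and~\ref{unique} below. (We use the numbering of the arXiv
version of \cite{BS}.)

The difficulty lies in describing a single time step. In \cite{BS} a comparison
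principle from \cite{BGN} is used to show that a minimizer is connected. The
minimizer is then enlarged to a rectangle with protrusions, and these are removed
by a series of modifications at single inclusions, along arrays of inclusions and
at the corners. A further argument from \cite{BGN} decouples the four sides. The
low-contrast variants of Scilla \cite{Sc} and Ruf \cite{Ruf} also prove
connectedness first and modify the boundary afterwards. For the area-preserving
flow in a homogeneous medium, Cicalese and Kubin \cite{CK} use Steiner
symmetrization.

Our aim is to replace these geometric arguments by one lower bound. We cut the
lattice into strips that do not split any inclusion, and we share out the energy
among them. Two rows of a set that lie in the same strip can differ only at a
proportional cost in perimeter. Each strip is therefore left with two options, to
be empty or to be essentially full, and it is full when its mean depth in the
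previous rectangle exceeds $2\alpha\gamma/L$. A single rectangle realizes the
better option in all strips at once. Comparison with this rectangle gives the
shape of every minimizer together with the law of motion of each side.

Bounding a lattice perimeter by counting occupied rows and columns is a classical
device in edge-isoperimetry (see e.g.\ \cite{BL}), and the use of a lower bound
attained by a candidate is in the spirit of calibrations. That the corners
contribute only a lower-order term was observed in \cite{BGN}. Our treatment of
the one-dimensional iteration and of the limit $\e\to0$ follows \cite{BS}. No
result of these papers is used in the proofs.

\bigskip

Section~\ref{setting} introduces the energies, the strips and the scheme.
Section~\ref{rect} opens with the description of a time step
(Proposition~\ref{step}). The pinning threshold, the effective velocity and the
limit motion are derived from it in Subsections~\ref{pin}, \ref{vel}
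and~\ref{lim}. Section~\ref{example} shows that a rectangle whose sides cross the
inclusions may lose its corners at the first step, which is why
Proposition~\ref{step} allows a bounded number of missing sites.

\section{Setting of the problem}\label{setting}

We write $|A|$ for the cardinality of a finite set. An \emph{interval} is a
finite set of consecutive integers, and a \emph{rectangle} in $\Z^2$ is a product
of two intervals. The \emph{box} of $A\subset\Z^2$ is the smallest rectangle
containing it. The rows of $A$ are the sets $A_y=\{x:(x,y)\in A\}$, and columns
are defined likewise. Distances in $\Z^2$ are taken in the $\ell^\infty$ norm.

\subsection{Energies and strips}

Fix $0<\alpha<\beta$ and integers $\Na,\Nb\ge1$, and put $p=\Na+\Nb$. Partition
$\Z$ into \emph{blocks}: the \emph{long blocks} $\{kp,\dots,kp+\Nb\}$, $k\in\Z$,
and the remaining singletons. A \emph{bond} is a pair of nearest neighbours in
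$\Z^2$. It has weight $\beta$ if it is contained in a product of two long blocks,
and weight $\alpha$ otherwise. This is the medium of \cite{BS}. A set $A$
\emph{cuts} a bond if it contains exactly one of its ends, and $P(A)$ is the total
weight of the bonds cut by $A$.

A \emph{strip} is a set $\Z\times J$ or $J\times\Z$, where $J$ is a block. For a
horizontal strip $S=\Z\times J$ let
\begin{align*}
P_S(A)={}&\alpha\,\bigl|\{\text{horizontal bonds in $S$ cut by $A$}\}\bigr|\\
&+(\beta-\alpha)\,\bigl|\{\text{vertical $\beta$-bonds in $S$ cut by $A$}\}\bigr|.
\end{align*}
For a vertical strip, exchange the two directions. A horizontal bond lies in
exactly one horizontal strip, and if it is a $\beta$-bond it also lies in exactly
one vertical strip. The symmetric statement holds for vertical bonds. Summing over
the strips of both directions, we get
\begin{equation}\label{split}
P(A)=\sum_S P_S(A).
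\end{equation}

\subsection{The minimization scheme}

For a finite nonempty $E\subset\Z^2$, let $d_E(i)\ge1$ be the distance from $i$
to $\Z^2\setminus E$ if $i\in E$, and to $E$ if $i\notin E$. Let $\tau=\gamma\e$
with $\gamma>0$ fixed. In lattice units, and after division by $\e$, the
functional minimized in \cite{BS} is
$$
G(F,E)=P(F)+h\sum_{i\in F\triangle E}d_E(i),\qquad h=\frac\e\gamma .
$$
Its sublevel sets consist of finitely many finite sets $F$, so minimizers exist.
Starting from a rectangle $E^0$, let $E^{k+1}$ be \emph{any} minimizer of
$G(\cdot,E^k)$; the empty set remains empty. The \emph{discrete motion} is
$$
E_\e(t)=\bigcup\bigl\{\e i+[-\tfrac\e2,\tfrac\e2]^2:\ i\in E^{\lfloor t/\tau\rfloor}\bigr\}.
$$
A side with $n$ sites has length $L=\e n$, so that $\gamma/L=1/(hn)$.

\section{Motion of a rectangle}\label{rect}

\begin{defn}
A rectangle is of \emph{$\alpha$-type} if both its factors are unions of blocks.
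A finite set is \emph{taut} if it cuts no $\beta$-bond and each of its nonempty
rows and columns is an interval.
\end{defn}

An $\alpha$-type rectangle is taut. For a taut set, $P$ equals $2\alpha$ times the
number of nonempty rows and columns. The inclusions enter the proof through the
following lemma, in which $c_0=\min\{\alpha,\beta-\alpha\}$.

\begin{lem}\label{rows}
Let $A$ be finite, let $S=\Z\times J$ be a strip and let $y,y'\in J$. Then
$|A_y\triangle A_{y'}|\le (p/c_0)\,P_S(A)$.
\end{lem}

\begin{proof}
We may assume that $J$ is long. Suppose that a period $\{kp,\dots,kp+p-1\}$
contains a point $x\in A_y\triangle A_{y'}$. Exactly one end of the path
$$
(x,y)\to(kp,y)\to(kp,y')\to(x,y')
$$
is in $A$, so $A$ cuts one of its bonds. The vertical part of the path consists of
$\beta$-bonds, so the cut bond contributes at least $c_0$ to $P_S(A)$. Different
periods give different bonds.
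\end{proof}

The \emph{depth} of $y\in\Z$ in an interval $\Lambda$ is
$\dist(y,\Z\setminus\Lambda)-\dist(y,\Lambda)$; it is positive in $\Lambda$ and
negative outside. The \emph{mean depth} of a block is the average of the depths
of its points.

\begin{prop}[One time step]\label{step}
Given $0<\delta<1$ and $M\ge0$, there are $C,h_0>0$, depending only on $\delta$,
$M$ and the medium, with the following property. Let $h<h_0$, let
$R=\Lambda_1\times\Lambda_2$ be a rectangle with
$\delta\le h|\Lambda_s|\le1/\delta$ for $s=1,2$, and let $E\subset R$ satisfy
$|R\setminus E|\le M$. If $F$ minimizes $G(\cdot,E)$, then its box
$Q=B_1\times B_2$ is of $\alpha$-type, the sides of $Q$ are within distance $C$
of those of $R$, and:
\begin{itemize}
\item[\rm(i)] with $Y=1/(h|\Lambda_1|)$, the interval $B_2$ contains every block
whose mean depth in $\Lambda_2$ is above $2\alpha Y+Ch$, and no block whose mean
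depth is below $2\alpha Y-Ch$; the same holds with the indices exchanged;
\item[\rm(ii)] $F$ is taut and $|Q\setminus F|\le C$;
\item[\rm(iii)] if $E$ is taut, then $F=E\cap Q$.
\end{itemize}
\end{prop}

\begin{proof}
The constant $C$ may change from line to line, and $h$ is always small. Whatever
we define or prove for rows is understood for columns as well. Put
$K=\lceil2\alpha/\delta\rceil+p$, and note that
$2\alpha\delta\le2\alpha Y\le2\alpha/\delta$.

\smallskip
{\bf Step 1: rule (i) selects an interval.}
A block with a point of depth above $K$ has all its depths above
$2\alpha/\delta+1$. A block with a point of depth below $-K$ has only negative
depths. The rule keeps the former and discards the latter, and it is unchanged if
depths are truncated at $\pm K$. The other blocks form two groups, one at each end
of $\Lambda_2$. Within a group, the mean depth grows by at least $1$ from a block
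to the next one inward, so the rule leaves at most one block undecided. Hence any
union of blocks that obeys the rule is an interval, and it differs from
$\Lambda_2$ only at points with depth in $[-K,K]$.

\smallskip
{\bf Step 2: splitting of the energy.}
Let $\rho_s$ be the depth in $\Lambda_s$ truncated at $\pm K$. Let $\Gamma_1$ be
the set of $x$ such that all columns of $E$ within distance $2K$ of $x$ are equal
to $\Lambda_2$, and define $\Gamma_2$ symmetrically. The points of $\Gamma_s$ have
depth above $2K$ in $\Lambda_s$, and $|\Lambda_s\setminus\Gamma_s|\le C$. Set
$$
w(x,y)=\chi_{\Gamma_1}(x)\,\rho_2(y)+\chi_{\Gamma_2}(y)\,\rho_1(x),
\qquad r=d_E-|w|.
$$
Within distance $2K$ of a point $(x,y)$ with $x\in\Gamma_1$, the set $E$ coincides
with $\Z\times\Lambda_2$. So if exactly one of the conditions $x\in\Gamma_1$,
$y\in\Gamma_2$ holds, then $|w|=\min\{d_E,K\}$. If both hold, then $w=2K\le d_E$,
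and if neither holds, then $w=0$. In all cases $r\ge0$, while $w\ge0$ on $E$ and
$w\le0$ off $E$. It follows that
$\sum_{A\triangle E}|w|=\sum_Ew-\sum_Aw$ for every finite $A$. By \eqref{split},
\begin{equation}\label{dec}
G(A,E)=\sum_S\Phi_S(A)+h\sum_{A\triangle E}r+h\sum_Ew,
\end{equation}
where, for $S=\Z\times J$,
$$
\Phi_S(A)=P_S(A)-h\sum_{y\in J}\rho_2(y)\,|A_y\cap\Gamma_1|.
$$

\smallskip
{\bf Step 3: the estimate in a strip.}
Fix $S=\Z\times J$ and put
$$
m=|\Gamma_1|,\qquad W=\sum_{y\in J}\rho_2(y),\qquad \lambda_S=2\alpha|J|-hmW.
$$
Then $\Phi_S$ equals $0$ on a set that misses $S$, and $\lambda_S$ on a set whose
rows in $S$ are one and the same interval containing $\Gamma_1$. We estimate
$$
\Delta_S=\Phi_S(F)-\min\{0,\lambda_S\}.
$$
Write $P_S=P_S(F)$, $a_y=|F_y\cap\Gamma_1|$ and $a=\min_{y\in J}a_y$.
Lemma~\ref{rows} gives $0\le a_y-a\le CP_S$, and $|\rho_2|\le K$. Therefore
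\begin{equation}\label{key}
\Phi_S(F)\ge(1-Ch)P_S-hWa.
\end{equation}
There are three kinds of strips.

(a) \emph{$F$ misses $S$.} Then $\Delta_S=\max\{0,-\lambda_S\}$.

(b) \emph{$F$ meets $S$, and either $F$ misses a row of $S$ or $W\le0$.} Then
$P_S\ge2\alpha$ and $Wa\le0$, so \eqref{key} gives $\Delta_S\ge\alpha$.

(c) \emph{$F$ meets every row of $S$, and $W\ge1$.} Then $X_S=P_S-2\alpha|J|$ and
$u_S=m-a$ are nonnegative, and \eqref{key} gives
$$
\Delta_S\ge\max\{0,\lambda_S\}+\tfrac12X_S+hu_S-Ch.
$$
If $J\subset\Lambda_2$, the term $-Ch$ can be omitted, because $\rho_2\ge1$ on $J$
and
$$
\Phi_S(F)=\lambda_S+X_S+h\sum_{y\in J}\rho_2(y)(m-a_y).
$$
Since $W\ge1$ forces $J$ to meet $\Lambda_2$, that term is needed for at most two
horizontal strips.

\smallskip
{\bf Step 4: comparison with one rectangle.}
We have
\begin{equation}\label{lambda}
\lambda_S=hm|J|\Bigl(\frac{2\alpha}{hm}-\frac W{|J|}\Bigr),\qquad
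hm\ge\frac\delta2,\qquad
\Bigl|\frac{2\alpha}{hm}-2\alpha Y\Bigr|\le Ch.
\end{equation}
So the union $B_2^*$ of the blocks with $\lambda_S<0$ obeys rule (i). By Step~1,
$Q^*=B_1^*\times B_2^*$ is a rectangle and $B^*_s\supset\Gamma_s$. Hence
$\Phi_S(Q^*)=\min\{0,\lambda_S\}$ for every strip $S$.

If $y\in B_2^*\triangle\Lambda_2$, then $y$ has depth in $[-K,K]$, so $r(x,y)=0$
for all $x\in\Gamma_1$. Thus $r$ vanishes at all but $C$ points of
$Q^*\triangle R$, and hence of $Q^*\triangle E$. On the latter set
$r\le d_E\le K+M$. By \eqref{dec}, the inequality $G(F,E)\le G(Q^*,E)$ now gives
$\sum_S\Delta_S\le h\sum_{Q^*\triangle E}r\le Ch$. By Step~3,
\begin{equation}\label{sum}
\sum_{\rm(a)}\max\{0,-\lambda_S\}+\sum_{\rm(b)}\alpha
+\sum_{\rm(c)}\Bigl(\max\{0,\lambda_S\}+\tfrac12X_S+hu_S\Bigr)\le Ch.
\end{equation}

\smallskip
{\bf Step 5: conclusion.}
All terms in \eqref{sum} are nonnegative. Since $h$ is small, there is no strip of
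kind (b). So the set $B_2=\{y:F_y\ne\emptyset\}$ is the union of the blocks of
kind (c). Moreover $\lambda_S\ge-Ch$ for kind (a) and $\lambda_S\le Ch$ for kind
(c). By \eqref{lambda}, $B_2$ obeys rule (i). By Step~1, $Q=B_1\times B_2$ is an
$\alpha$-type rectangle with sides within distance $K$ of those of $R$, and it is
the box of $F$.

Each $X_S$ is either $0$ or at least $c_0$, so all $X_S$ vanish. This means that
$F$ is taut. Also $\sum_{\rm(c)} u_S\le C$, so at most $C$ points of
$Q\setminus F$ have $x\in\Gamma_1$ or $y\in\Gamma_2$. The other points lie in
$(B_1\setminus\Gamma_1)\times(B_2\setminus\Gamma_2)$, which has at most $C$
elements. This proves (ii).

If $E$ is taut, then so is $E\cap Q$, and therefore
$P(E\cap Q)\le2\alpha(|B_1|+|B_2|)=P(F)$. In addition,
$(E\cap Q)\triangle E=E\setminus Q\subset F\triangle E$. By the minimality of $F$
this inclusion is an equality, which proves (iii).
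\end{proof}

The proposition can be iterated with fixed constants. Let $R^k$ be the box of
$E^k$. At the first step we take $M=0$, and find that $E^1$ is taut, $R^1$ is of
$\alpha$-type and $|R^1\setminus E^1|\le M_1$, with $M_1$ independent of $h$. From
then on we take $M=M_1$. By (iii) and induction,
\begin{equation}\label{iter}
R^{k+1}\subset R^k,\qquad
R^{k+1}\setminus E^{k+1}\subset R^k\setminus E^k\qquad(k\ge1).
\end{equation}
So $R^k$ is of $\alpha$-type and $|R^k\setminus E^k|\le M_1$, for as long as the
side lengths stay in the range $[\gamma\delta,\gamma/\delta]$.

\subsection{Motion of one side and pinning threshold}\label{pin}

Let $\mathcal A=\{\Nb,\dots,p-1\}+p\Z$ be the set of last points of blocks. For
$z\in\mathcal A$ and $Y>0$ define
$$
T_Y(z)=\text{the last point of the last block with midpoint at most }z+2\alpha Y.
$$
For $k\ge1$, let $z_k\in\mathcal A$ be the index of the row just below $R^k$, and
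let $Y_k=\gamma/L_k$, where $L_k$ is the length of the lower side of $R^k$. Near
this side, a block above $z_k$ with midpoint $\mu$ has mean depth $\mu-z_k$. Rule
(i) therefore reads
\begin{equation}\label{side}
T_{Y_k-Ch}(z_k)\le z_{k+1}\le T_{Y_k+Ch}(z_k).
\end{equation}
The same law governs the other three sides, since the medium is invariant under
$(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,\Nb-y)$.

The block that follows $z$ has midpoint $z+1$ if it is a singleton, and
$z+(\Nb+2)/2$ if it is long. Consequently $T_Y$ has a fixed point if $Y$ is
smaller than
$$
\overline Y=\frac{\Nb+2}{4\alpha}=\frac\gamma{\overline L},
$$
while $T_Y(z)\ge z+1$ for all $z$ if $Y\ge\overline Y$.

\subsection{The effective velocity}\label{vel}

The map $T_Y$ is nondecreasing and satisfies $T_Y(z+p)=T_Y(z)+p$. Its mean
velocity is thus a rotation number in the sense of Poincar\'e. The following
argument is that of \cite[Proposition 3.6]{BS}.

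\begin{prop}\label{rot}
For each $Y>0$ there is a number $f(Y)\ge0$ such that
$$
\sup_{z\in\mathcal A,\ j\ge0}\bigl|T_Y^j(z)-z-jf(Y)\bigr|<+\infty.
$$
The function $f$ is nondecreasing, depends only on $\lfloor4\alpha Y\rfloor$ for
a given medium, and vanishes exactly for $Y<\overline Y$.
\end{prop}

\begin{proof}
Since $\mathcal A$ is finite modulo $p$, there are $z^*\in\mathcal A$ and integers
$q\ge1$, $n\ge0$ with $T_Y^q(z^*)=z^*+np$. With $f(Y)=np/q$, the bound holds along
the orbit of $z^*$. Any other orbit stays between two consecutive $p\Z$-translates
of this one, so the bound holds for all $z$. Next, $T_Y(z)$ is nondecreasing in
$Y$, and it depends on $Y$ only through $\lfloor4\alpha Y\rfloor$ because
midpoints of blocks lie in $\frac12\Z$. Both properties pass to $f$. The last
claim follows from Subsection~\ref{pin}.
\end{proof}

\begin{rem}
This $f$ is the effective velocity function of \cite[Definition 3.7]{BS}. There it
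is defined for $4\alpha Y\notin\Z$, as the mean velocity of the iteration
$z\mapsto z+N$ in which $N\ge0$ minimizes
$$
-2\alpha N+\frac{N(N+1)}{2Y}=\sum_{j=1}^N\Bigl(\frac jY-2\alpha\Bigr)
$$
subject to $z+N\in\mathcal A$ (up to a shift of the origin by $\Nb$). A block $J$
with midpoint $\mu$ contributes $|J|(\mu-z-2\alpha Y)/Y$ to this sum, so the
minimizer is $N=T_Y(z)-z$.
\end{rem}

\subsection{The limit motion}\label{lim}

We denote by $f(Y)^-$ and $f(Y)^+$ the left and right limits of $f$ at $Y$.

\begin{thm}[Braides--Scilla]\label{main}
Let $\gamma>0$, and let the rectangles $E_\e(0)$ converge in the Hausdorff
distance to a coordinate rectangle $E_0$ with sides of positive length. Along a
subsequence, $E_\e(t)$ converges in the Hausdorff distance, locally uniformly on
an interval $[0,t^*)$, to a coordinate rectangle $E(t)$ with $E(0)=E_0$. Either
$t^*=+\infty$, or $t^*$ is the extinction time, at which a side length tends to
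zero. The position of each side is locally Lipschitz in time. The $i$-th side, of
length $L_i(t)$, moves inward with velocity
\begin{equation}\label{incl}
v_i(t)\in\Bigl[\frac1\gamma f\Bigl(\frac\gamma{L_i(t)}\Bigr)^-,\
\frac1\gamma f\Bigl(\frac\gamma{L_i(t)}\Bigr)^+\Bigr]
\end{equation}
at every $t<t^*$ at which the velocity exists, hence almost everywhere.
\end{thm}

\begin{proof}
Fix a small $\delta>0$, and stop the motion at the first time
$t_\e^\delta\le+\infty$ at which the box has a side shorter than $\gamma\delta$.
For small $\e$, Proposition~\ref{step} and \eqref{iter} apply up to this time. So
$E_\e(t)$ is within Hausdorff distance $C\e$ of its box, and the sides of the box
move by at most $C\e$ in each time step $\gamma\e$. By the Arzel\`a--Ascoli
theorem and a diagonal argument in $\delta=1/j$, along a subsequence
$t^\delta_\e\to t^\delta\in(0,+\infty]$ and the stopped motions converge locally
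uniformly to Lipschitz families of rectangles. These families define $E(t)$ for
$t<t^*=\sup_\delta t^\delta$. The side lengths are nonincreasing. If $t^\delta$ is
finite, the shortest side of $E(t^\delta)$ has length $\gamma\delta$. This gives
the alternative for $t^*$.

Consider the lower side. Fix $t<t^*$ and $0<Y'<\gamma/L_i(t)<Y''$. For small $\e$
we have $Y'\le Y_k-Ch$ and $Y_k+Ch\le Y''$ whenever $k\ge1$ and $k\tau$ lies in a
fixed neighbourhood of $t$. In that range, \eqref{side} and monotonicity give
$$
T_{Y'}^j(z_k)\le z_{k+j}\le T_{Y''}^j(z_k).
$$
By Proposition~\ref{rot},
$$
jf(Y')-C\le z_{k+j}-z_k\le jf(Y'')+C,
$$
with $C$ independent of $j$, $k$ and $\e$. Multiply by $\e=\tau/\gamma$ and let
$\e\to0$. All difference quotients of the position of the side near $t$ then lie
between $f(Y')/\gamma$ and $f(Y'')/\gamma$. Letting $Y'$ and $Y''$ tend to
$\gamma/L_i(t)$ proves \eqref{incl}.
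\end{proof}

\begin{rem}[After extinction]
The motion never leaves an $\alpha$-type rectangle $R$ that contains $E^k$.
Indeed, $P(F\cup R)\ge P(R)$ by counting rows and columns, and
$P(F\cap R)+P(F\cup R)\le P(F)+P(R)$ bond by bond. So
$G(F\cap R,E^k)<G(F,E^k)$ unless $F\subset R$. Taking for $R$ the boxes at times
close to $t^*$, we see that the area of $E_\e(t)$ tends to zero for every
$t\ge t^*$.
\end{rem}

\begin{thm}[Braides--Scilla]\label{unique}
In the setting of Theorem~\ref{main}, let $L_1^0\le L_2^0$ be the side lengths of
$E_0$. Suppose that either
\begin{itemize}
\item[\rm(a)] $L_1^0>\overline L$, or
\item[\rm(b)] $L_1^0<\overline L$ and $L_2^0\le\overline L$.
\end{itemize}
Then the whole family $E_\e(t)$ converges. The limit has the same centre as $E_0$,
and its side lengths are the unique solution of
\begin{equation}\label{ode}
\dot L_1=-\frac2\gamma f\Bigl(\frac\gamma{L_2}\Bigr),\qquad
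\dot L_2=-\frac2\gamma f\Bigl(\frac\gamma{L_1}\Bigr)
\qquad\text{for a.e. }t<t^*,
\end{equation}
with $L_i(0)=L_i^0$. The motion is pinned in case {\rm(a)} and vanishes in finite
time in case {\rm(b)}.
\end{thm}

\begin{proof}
Take any limit motion. In case (a), all velocities vanish while both lengths
exceed $\overline L$, so $E(t)=E_0$. In case (b), $L_1(t)<\overline L$ gives
$\dot L_2\le-2f(\overline Y)/\gamma<0$. Hence $t^*<+\infty$, and
$L_2(t)<\overline L$ for $t>0$, so $L_1$ is strictly decreasing too. Each
$\gamma/L_i(t)$ thus meets the jumps of $f$ only at isolated times. In both cases
\eqref{incl} reduces to \eqref{ode}, and opposite sides have equal velocities, so
the centre is fixed.

For any locally Lipschitz solution of \eqref{ode}, the functions $\gamma/L_i$ are
continuous and nondecreasing, and $f$ is constant on a right neighbourhood of each
point. So the solution is affine for a short time after any given time, with
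slopes determined by its value at that time. This proves uniqueness, and with it
the convergence of the whole family.
\end{proof}

\section{A rectangle that loses its corners}\label{example}

If $E^0$ is of $\alpha$-type, Proposition~\ref{step}(iii) gives $E^k=R^k$ at every
step to which it applies. This is the conclusion of \cite[Proposition 3.4]{BS}.
That proposition is stated for arbitrary initial rectangles, and in this
generality it can fail at the first step.

Take $\Na=1$ and $\Nb=4$, so that the blocks are $\{5k,\dots,5k+4\}$. Let
$E^0=\{2,\dots,5n+2\}^2$, with $\e(5n+1)\to L>10\alpha\gamma/3$. The block at
either end of a side has depths $-2,-1,1,2,3$, whose mean $3/5$ exceeds
$2\alpha\gamma/L$. By Proposition~\ref{step}(i), for small $\e$ the box of every
minimizer $E^1$ is $Q=\{0,\dots,5n+4\}^2$. In particular the sides move outward.

Now remove the corner square $\{0,\dots,4\}^2$ from $Q$. This does not change $P$.
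The sum of $d_{E^0}$ over this square is $9+4+1=14$ inside $E^0$ and
$7+2\cdot9=25$ outside, so $G(\cdot,E^0)$ decreases by $11h$. Hence $E^1\ne Q$,
and $E^1$ is not a rectangle. By \eqref{iter} the number of missing sites stays
bounded, which is why they do not affect the limit motion.

\end{document}
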